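# A short proof of the Littlewood–Richardson rule for quasisymmetric hook Schur functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mason and Niese proved that the product of a quasisymmetric hook Schur function and a hook Schur function has the same structure constants as its ordinary counterpart, and that these constants count Littlewood–Richardson composition tableaux. We prove both statements without insertion or standardization. For the first, we observe that the operator adding a primed letter is, up to the sign of its variable, the inverse of the operator adding an unprimed letter. The hook identity is then the value at $m=-1$ of a polynomial identity that holds for all $m\ge0$. The second follows from a few relations between operators that add or remove one cell.

## 1. The theorem and previous work

### Definitions

The diagram of a composition $\beta$ has cells $(i,c)$ with $1\le c\le\beta_i$, and rows are numbered from the bottom. Every filling is taken to be $\infty$ to the right of its diagram.

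Use the alphabet $1<\dots<k<1'<\dots<l'$, where $i$ has weight $x_i$ and $j'$ has weight $y_j$. Write $a\prec b$ if $a<b$, or if $a=b$ is unprimed. A *hook composition tableau* (HCT) is a filling $F$ of a composition diagram such that:

1. $a\prec b$ whenever the entry $b$ is immediately to the right of the entry $a$;
2. the first column weakly increases upwards and repeats no unprimed letter;
3. there is no cell $(i,c)$ with $c\ge2$ and row $j>i$ such that
$$F(j,c-1)\prec F(i,c)\prec F(j,c).$$

Condition 3 combines the two triple rules of [MN, Definition 2.3]. The index range printed there omits the first pair of columns. This is a misprint, as their Definition 2.1 and their example $\mathcal{HQ}_{(1,2,1)}$ show.

Let $\mathcal{HQ}_\beta(X;Y)$ be the generating function of HCTs of shape $\beta$. The hook Schur function $HS_\lambda(X;Y)$ is the generating function of fillings of the partition $\lambda$ with weakly increasing rows and columns, with no unprimed letter repeated in a column and no primed letter repeated in a row. For $l=0$ these are the Young quasisymmetric Schur function $\mathcal{CS}_\beta$ and the Schur function $s_\lambda$. Identities among the $\mathcal{CS}_\beta$ and $s_\lambda$ are understood to hold in any number of variables.

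A *Littlewood–Richardson composition tableau* of shape $\beta/\alpha$ and content $\mu$ is a filling $V$ of $\beta$, with an extra column $0$, satisfying the following conditions.

- **(L1)** Rows weakly increase. Row $i$ contains $-i$ in columns $0,\dots,\gamma_i$ and positive integers after that, where deleting the zero parts of $\gamma$ gives $\alpha$. Each $r\ge1$ occurs $\mu_r$ times.
- **(L2)** Let $i<j$. If $\beta_i\le\beta_j$, there is no $1\le c\le\beta_i$ with $V(j,c-1)\le V(i,c)\le V(j,c)$. If $\beta_i>\beta_j$, there is no $0\le c\le\beta_j$ with $V(i,c)\le V(j,c)\le V(i,c+1)$.
- **(L3)** Read the positive entries down each column, taking the columns from right to left. For every $r$, each prefix of this word has at least as many $r$'s as $(r+1)$'s.

This is the definition in [MN, §7]. Our entries $-i$ are their zeros "increasing from top to bottom", and (L2) says that all type A and type B triples are inversion triples. Let $\mathrm{LR}(\beta/\alpha,\mu)$ denote the set of these tableaux.

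**Theorem** (Mason–Niese [MN, Theorem 7.2 and the description following it]). *Let $\alpha$ be a composition, $\mu$ a partition, and $k,l\ge0$.*

**(a)** *If $\mathcal{CS}_\alpha\,s_\mu=\sum_\beta A_{\alpha\mu}^\beta\,\mathcal{CS}_\beta$, then*
$$\mathcal{HQ}_\alpha(X;Y)\,HS_\mu(X;Y)=\sum_\beta A_{\alpha\mu}^\beta\,\mathcal{HQ}_\beta(X;Y).$$

**(b)** *Such an expansion of $\mathcal{CS}_\alpha\,s_\mu$ exists and is unique, and $A_{\alpha\mu}^\beta=|\mathrm{LR}(\beta/\alpha,\mu)|$.*

### Previous proofs

Mason and Niese define an insertion algorithm for HCTs and show that it is compatible with Remmel's insertion. They then combine it with a hook RSK correspondence and construct an inverse eviction algorithm [MN, §§5–7].

A shorter route to (a) can be assembled from the literature, although I have not seen it written out. One expands $\mathcal{HQ}_\beta$ and $HS_\lambda$ in super fundamental quasisymmetric functions ([MN, Theorem 4.2], [HHLRU, Proposition 2.4.2]). One then uses the fact that these functions multiply like Gessel's fundamental basis (see [K, NT]). This takes three standardization arguments, for HCTs, hook tableaux and shuffles, and it does not give (b).

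Up to reversing conventions, part (b) is due to Haglund, Luoto, Mason and van Willigenburg [HLMW2, Theorem 5.1], who derive it by insertion from a rule for Demazure atoms. Miller [M] obtains a different rule for atoms from coloured vertex models. Du, Jin and Lin [DJL] prove a Hall–Littlewood analogue using LLT polynomials.

### What is new

The contribution is the proof.

- **Part (a)** is proved in §2 from the definitions, using one lemma and the binomial theorem. No product of tableaux is analysed, and no basis or shuffle rule is needed. The argument transfers every polynomial identity among the $\mathcal{CS}_\beta$ and $s_\lambda$.
- **Part (b)** could be quoted from [HLMW2], but we prove it in §§3–4 so that no insertion argument is hidden in a citation. The only external result used is the Jacobi–Trudi identity $s_\mu=\det(h_{\mu_i-i+j})$, where $\sum_n h_nt^n=\prod_i(1-x_it)^{-1}$ [Mac, I.(3.4)].

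Unlike the proof in [MN], ours does not construct a bijection for the product.

The tools have earlier sources. The operators $u_c$ and $d_c$ below come from [BLW, T] and [HLMW1], and commutation relations between them are studied in [vW]. Section 3 adapts the operator method of Fomin [F] and Fomin–Greene [FG], with a cancellation in the style of Stembridge [Ste]. Evaluating at a negative integer is the familiar device of combinatorial reciprocity [Sta]. Everything we need from these sources is proved below.

## 2. Proof of part (a)

Work in the $\mathbb Q$-vector space with basis the compositions, including the empty composition $\varnothing$. Define linear operators $u_c$ that add a cell in column $c$:

- $u_1$ adds a new top row of length $1$;
- for $c\ge2$, $u_c$ adds a cell to the highest row of length $c-1$, and gives $0$ if there is no such row.

Products of operators act from right to left. Put
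$$
\begin{aligned}
H(x)&=\cdots(1+xu_2)(1+xu_1)=\sum_{r\ge0}\ \sum_{c_1<\dots<c_r}x^r\,u_{c_r}\cdots u_{c_1},\\
E(y)&=(1-yu_1)^{-1}(1-yu_2)^{-1}\cdots=\sum_{r\ge0}\ \sum_{c_1\ge\dots\ge c_r}y^r\,u_{c_r}\cdots u_{c_1}.
\end{aligned}
$$
These are formal power series. On a given composition and in a given degree, only finitely many factors matter. The product forms show that
$$E(y)=H(-y)^{-1}.\tag{1}$$

On partitions, let $\bar u_c$ add a cell in column $c$ if the result is a partition, and give $0$ otherwise. Define $\bar H$ and $\bar E$ by the same formulas. They also satisfy (1).

**Lemma 1.** *We have*
$$
\begin{aligned}
\sum_\beta\mathcal{HQ}_\beta(X;Y)\,\beta&=E(y_l)\cdots E(y_1)\,H(x_k)\cdots H(x_1)\,\varnothing,\\
\sum_\lambda HS_\lambda(X;Y)\,\lambda&=\bar E(y_l)\cdots\bar E(y_1)\,\bar H(x_k)\cdots\bar H(x_1)\,\varnothing.
\end{aligned}
$$

*Proof.* The second formula restates the definition. Each unprimed letter fills a horizontal strip, which we add from left to right. Each primed letter fills a vertical strip, which we add from bottom to top.

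For the first formula, let $z$ be the largest letter of the alphabet. Replacing $z$ by $\infty$ does not affect condition 3 at a cell whose entry is less than $z$. Hence deleting the $z$'s from an HCT leaves an HCT.

Now take an HCT of shape $\alpha$ containing no $z$. Enlarge its diagram to a composition diagram $\beta$, setting $\alpha_j=0$ for new rows, and put $z$ in the new cells. By conditions 1–3, the result is an HCT exactly when the following holds.

- **$z$ unprimed.** Column $1$ has at most one new cell, and for each new cell $(i,c)$ with $c\ge2$, no $j>i$ satisfies $\alpha_j\le c-1\le\beta_j$. In particular, the new cells lie in distinct columns.
- **$z$ primed.** The new cells lie in distinct rows, and for each new cell $(i,c)$ with $c\ge2$, no $j>i$ satisfies $\alpha_j=c-1=\beta_j$.

In the unprimed case, add new cells lying in distinct columns from left to right. Just before $(i,c)$ is added, with $c\ge2$, a row $j>i$ has length $c-1$ exactly when $\alpha_j\le c-1\le\beta_j$.

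In the primed case, add new cells lying in distinct rows from right to left, going down each column $c\ge2$ and up column $1$. Just before $(i,c)$ is added, with $c\ge2$, a row $j>i$ has length $c-1$ exactly when $\alpha_j=c-1=\beta_j$.

So in both cases the condition says that every step is an application of the operator $u_c$. Conversely, applying operators $u_c$ with strictly increasing indices adds cells in distinct columns, and applying them with weakly decreasing indices adds cells in distinct rows, each time in the order just described. The admissible $\beta$ therefore correspond bijectively to the nonzero terms of $H(x)\alpha$ or of $E(y)\alpha$, respectively, and the exponent counts the $z$'s. Induction on the size of the alphabet completes the proof. ∎

**Proof of (a).** For $m\in\mathbb Z$, define $f_\beta(m)$ by
$$\sum_\beta f_\beta(m)\,\beta=H(-y_l)^m\cdots H(-y_1)^m\,H(x_k)\cdots H(x_1)\,\varnothing,$$
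and define $g_\lambda(m)$ in the same way using $\bar H$.

Write $H(-y)=1+N$. Then $H(-y)^m=\sum_{r\ge0}\binom mrN^r$ for every integer $m$. Each term of $N$ adds at least one cell, so only $r\le|\beta|$ contributes to $f_\beta(m)$. Thus $f_\beta(m)$, and likewise $g_\lambda(m)$, is a polynomial in $m$ over $\mathbb Q[X,Y]$.

For $m\ge0$, Lemma 1 with no primed letters shows that $f_\beta(m)$ and $g_\lambda(m)$ are the values of $\mathcal{CS}_\beta$ and $s_\lambda$ at
$$(x_1,\dots,x_k,\underbrace{-y_1,\dots,-y_1}_{m},\dots,\underbrace{-y_l,\dots,-y_l}_{m}).$$
The hypothesis therefore gives
$$f_\alpha(m)\,g_\mu(m)=\sum_\beta A_{\alpha\mu}^\beta\,f_\beta(m)$$
for all $m\ge0$. Both sides are polynomials in $m$, so they also agree at $m=-1$. By (1) and Lemma 1, $f_\beta(-1)=\mathcal{HQ}_\beta(X;Y)$ and $g_\mu(-1)=HS_\mu(X;Y)$. ∎

**Remark.** The same proof shows that any polynomial relation among the $\mathcal{CS}_\beta$ and $s_\lambda$ holds among the $\mathcal{HQ}_\beta$ and $HS_\lambda$. Lemma 1 also gives the decomposition theorem [MN, Theorem 3.1]. The linear map $\pi$ that sorts a composition into a partition satisfies $\pi u_c=\bar u_c\pi$, so applying it to Lemma 1 yields $HS_\lambda=\sum_{\pi(\beta)=\lambda}\mathcal{HQ}_\beta$.

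## 3. The coefficients in terms of operators

For $c\ge1$, let $d_c$ remove the last cell of the lowest row of length $c$, deleting the row if it becomes empty. It gives $0$ if there is no such row. Let $q_c$ fix the compositions with no part equal to $c$ and send the others to $0$. Put $q_0=0$. Clearly
$$d_cq_c=q_cu_c=u_cq_{c-1}=q_{c-1}d_c=0.\tag{2}$$

**Lemma 2.**

1. *$d_cu_e=u_ed_c$ if $c\ne e$, and $d_cd_e=d_ed_c$ if $|c-e|\ge2$.*
2. *$d_cu_c-u_cd_c=q_c-q_{c-1}$.*
3. *$d_cd_{c+1}d_c=d_cd_cd_{c+1}$ and $d_{c+1}d_cd_{c+1}=d_cd_{c+1}d_{c+1}$.*

*Proof.* Give the composition one extra empty row on top, and delete empty rows only at the end of the computation. Let $P_c$ be the set of indices of rows of length $c$. In each product above, $d_c$ moves $\min P_c$ to $P_{c-1}$, and $u_c$ moves $\max P_{c-1}$ to $P_c$.

1. Operators that touch different sets commute. Neither of $d_c,u_{c-1}$ changes the set from which the other takes an element. The two products of $d_c$ and $u_{c+1}$ vanish if $|P_c|\le1$. Otherwise both move $\min P_c$ to $P_{c-1}$ and $\max P_c$ to $P_{c+1}$.

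2. Suppose that $a=\min P_c$ and $b=\max P_{c-1}$ both exist. Then both products exchange $a$ and $b$ if $a<b$, and do nothing if $a>b$. If only $b$ exists, $d_cu_c$ acts as $1$ and $u_cd_c$ as $0$. If only $a$ exists, the reverse holds. If neither exists, both vanish.

3. Both sides of the first identity vanish unless $P_c$ is nonempty and $a=\min P_{c+1}$ exists. In that case both move $a$ into $P_c$ and move the two smallest elements of $P_c\cup\{a\}$ to $P_{c-1}$. Both sides of the second identity vanish unless $P_{c+1}$ has two smallest elements $a<b$. In that case both move $a,b$ into $P_c$ and move $\min(P_c\cup\{a\})$ to $P_{c-1}$. ∎

For a finite set $S=\{c_1<\dots<c_r\}$ of positive integers, put $d_S=d_{c_1}\cdots d_{c_r}$. Define
$$D_n(t)=(1+td_1)\cdots(1+td_n),\qquad D(t)=\lim_{n\to\infty}D_n(t)=\sum_St^{|S|}d_S.$$

**Lemma 3.** *We have $(1-xt)\,D(t)H(x)=H(x)D(t)$, and $D_n(s)D_n(t)=D_n(t)D_n(s)$ for all $n\ge0$.*

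*Proof.* By (2) and Lemma 2(2),
$$(1+td_n)(1-xtq_n)(1+xu_n)=(1+xu_n)(1-xtq_{n-1})(1+td_n).$$
Let $H_n(x)=(1+xu_n)\cdots(1+xu_1)$. By Lemma 2(1) and induction on $n$, starting from $q_0=0$,
$$
\begin{aligned}
D_n(t)(1-xtq_n)H_n(x)&=(1+xu_n)\,D_{n-1}(t)(1-xtq_{n-1})H_{n-1}(x)\,(1+td_n)\\
&=H_n(x)D_n(t).
\end{aligned}
$$
On a fixed composition and in a fixed degree in $x$, the operator $q_n$ acts here as the identity once $n$ is large. This proves the first claim.

The second claim is trivial for $n\le1$. For $n\ge2$, put $K=d_nd_{n-1}-d_{n-1}d_n$. Lemma 2(3) says that $d_{n-1}K=0=Kd_n$. Since $d_n$ commutes with $D_{n-2}(t)$ and $d_{n-1}K=0$,
$$(1+sd_n)\,D_{n-1}(t)=D_{n-1}(t)\,(1+sd_n+stK).$$
Since $Kd_n=0$, it follows that
$$D_n(s)D_n(t)=D_{n-1}(s)D_{n-1}(t)\,\bigl((1+sd_n)(1+td_n)+stK\bigr).$$
This is symmetric in $s$ and $t$ by induction. ∎

Let $p$ be the number of parts of $\mu$. Call a tuple $(S_1,\dots,S_p)$ of finite sets of positive integers *good* if
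$$|S_r\cap[c,\infty)|\ge|S_{r+1}\cap[c,\infty)|\qquad\text{for all }r<p\text{ and }c\ge1.\tag{3}$$

**Proposition 4.** *Let $B_{\alpha\mu}^\beta$ be the number of good tuples with $|S_r|=\mu_r$ for all $r$ and $d_{S_1}\cdots d_{S_p}\beta=\alpha$. Then $\mathcal{CS}_\alpha\,s_\mu=\sum_\beta B_{\alpha\mu}^\beta\,\mathcal{CS}_\beta$.*

*Proof.* Let $\Psi=\sum_\beta\mathcal{CS}_\beta\,\beta=H(x_k)\cdots H(x_1)\varnothing$. Since $D(t)\varnothing=\varnothing$, Lemma 3 gives $D(t)\Psi=\prod_i(1-x_it)^{-1}\,\Psi$. Applying this $p$ times gives
$$\sum_{S_1,\dots,S_p}t_1^{|S_1|}\cdots t_p^{|S_p|}\,d_{S_1}\cdots d_{S_p}\Psi=\prod_{r=1}^p\Bigl(\sum_nh_nt_r^n\Bigr)\Psi.\tag{4}$$
Let $\delta=(p-1,\dots,1,0)$. Multiply (4) by $t^\delta$, apply the antisymmetrizer $\sum_{w\in\mathfrak S_p}\operatorname{sgn}(w)\,w$ to the variables $t_r$, and take the coefficient of $t^{\mu+\delta}$. The right side becomes $\det(h_{\mu_i-i+j})\Psi=s_\mu\Psi$.

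We show that the tuples that are not good cancel on the left. For such a tuple, take the largest $c$ at which (3) fails, and then the least $r$ for which it fails at $c$. Put $T=S_r\cap[c,\infty)$ and $T'=S_{r+1}\cap[c,\infty)$. By maximality of $c$, we have $c\notin T$ and $|T'|=|T|+1$.

Group these tuples by $c$, $r$, $T$, $T'$ and the sets $S_i$ with $i\ne r,r+1$. Within a group, $S_r\setminus T$ and $S_{r+1}\setminus T'$ range independently over all subsets of $[1,c-1]$. All elements of $T$ exceed $c$, so $d_T$ commutes with $D_{c-1}(t_{r+1})$. The factors in positions $r$ and $r+1$ therefore sum to
$$t_r^{|T|}\,t_{r+1}^{|T|+1}\,D_{c-1}(t_r)D_{c-1}(t_{r+1})\,d_Td_{T'}.$$
By Lemma 3, this becomes symmetric in $t_r,t_{r+1}$ after multiplication by $t^\delta$. So the antisymmetrizer kills each group.

For a good tuple, $(|S_1|,\dots,|S_p|)+\delta$ is strictly decreasing. Such a tuple therefore contributes only if $|S_r|=\mu_r$ for all $r$, and then only through the identity permutation. Hence
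$$\sum_{\text{good},\ |S_r|=\mu_r}d_{S_1}\cdots d_{S_p}\Psi=s_\mu\Psi.$$
Now take the coefficient of $\alpha$. ∎

## 4. Proof of part (b)

We first check uniqueness. In an HCT with no primed letters, every entry in row $i$ is at least $i$, and filling each row $i$ with $i$'s gives an HCT. So $x^\beta$ is the lexicographically largest monomial of $\mathcal{CS}_\beta$, and the $\mathcal{CS}_\beta$ are linearly independent.

It remains to show that $B_{\alpha\mu}^\beta=|\mathrm{LR}(\beta/\alpha,\mu)|$. For a filling $V$ satisfying (L1), let $S_r$ be the set of columns containing $r$.

**Step 1.** *Given (L1), condition (L2) is equivalent to:*
$$\text{there are no }i<j\text{ and }0\le c\le\beta_j\text{ with }\ V(i,c)\le V(j,c)\le V(i,c+1).\tag{5}$$

Fix $i<j$. If $\beta_i>\beta_j$, the two conditions are identical. If $\beta_i\le\beta_j$, we show that each is equivalent to
$$V(i,c)>V(j,c)\quad\text{for all }0\le c\le\beta_i.\tag{6}$$
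Clearly (6) implies both. Condition (L2) implies (6) by induction on $c$, because $V(i,0)>V(j,0)$ and, in the inductive step, $V(i,c)\ge V(i,c-1)>V(j,c-1)$. Finally, suppose (6) fails, and take the largest $c$ at which it does. Then $V(i,c+1)$ is either $\infty$ or greater than $V(j,c+1)\ge V(j,c)$, so (5) fails.

**Step 2.** *The map $V\mapsto(S_1,\dots,S_p)$ is a bijection from the fillings satisfying (L1) and (5) to the tuples with $|S_r|=\mu_r$ and $d_{S_1}\cdots d_{S_p}\beta=\alpha$.*

Since rows weakly increase, (5) forces the entries of each column to be distinct. Take any filling that satisfies (L1) and has distinct entries in each column. Remove its positive cells in decreasing order of entry, removing equal entries from right to left. Each cell is at the end of its row when it is removed.

Just before $(j,c)$ is removed, a row $i<j$ has length $c$ exactly when $V(i,c)<V(j,c)\le V(i,c+1)$. Also, (5) is automatic when $V(j,c)$ is negative. So (5) says exactly that each removal in column $c$ is an application of $d_c$. In that case $d_{S_1}\cdots d_{S_p}\beta=\alpha$.

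Conversely, given such a tuple, write $r$ in the cells removed by $d_{S_r}$, and $-i$ in the remaining cells of row $i$, including column $0$. This filling satisfies (L1), has distinct entries in each column, and has the same order of removal. It therefore satisfies (5), and the two constructions are mutually inverse.

**Step 3.** *Under this bijection, (L3) holds if and only if the tuple is good.*

Condition (3) is (L3) for the prefixes consisting of whole columns, so (L3) implies that the tuple is good.

Conversely, suppose the tuple is good but (L3) fails. Let the first failure occur on reading an entry $r+1$ in cell $(j,c)$. Let $e(b)\ge0$ be the number of $r$'s minus the number of $(r+1)$'s in the columns with index at least $b$.

Since column entries are distinct, the failure forces $e(c+1)=0$, and column $c$ has no $r$ above row $j$. Since $e(c)\ge0$, it has an $r$ in some row $i<j$. By (5), $V(i,c+1)<r+1$, so $V(i,c+1)=r$.

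Now $e(c+1)=0$ and $e(c+2)\ge0$. Hence column $c+1$ also contains $r+1$, and $e(c+2)=0$. As there was no earlier failure, this $r+1$ is read after the $r$ in its column, so it lies in a row $h<i$. But then
$$V(h,c)\le r+1=V(j,c)=V(h,c+1),$$
which contradicts (5).

Steps 1–3 give $B_{\alpha\mu}^\beta=|\mathrm{LR}(\beta/\alpha,\mu)|$. With Proposition 4, this proves (b). ∎
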